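\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^3}
\newcommand{\Ball}{\mathbb{D}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Knotted magnetic surfaces from a quartic oscillator]{Knotted magnetic surfaces of null electromagnetic fields from a quartic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bode and Peralta-Salas proved that, for any embedded torus in $\RR^3$, some null solution to Maxwell's equations has a positive volume set of ergodic magnetic surfaces isotopic to it. We give a short proof of this theorem. Near a Legendrian knot in the $3$-sphere, a rescaling turns the magnetic lines of a suitable Bateman field into a small perturbation of the oscillator $\ddot q=-2q^3$, and Moser's twist theorem provides the tori. The field is built by solving the first Cousin problem in a ball, and its Bateman function can be taken to be a polynomial. Along the way we recover the characterizations, due to the same authors, of the Legendrian fields of Bateman type and of the periodic orbits of the non-vanishing ones.
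\end{abstract}
\maketitle

\section{Introduction}

An electromagnetic field in vacuum is a pair of time-dependent vector fields $E,B$ on $\RR^3$ that solve Maxwell's equations
\[
\partial_tE=\curl B\,,\qquad \partial_tB=-\curl E\,,\qquad \Div E=\Div B=0\,.
\]
At a fixed time, the orbits of $E$ and $B$ are called \emph{electric} and \emph{magnetic lines}, and a surface to which $B$ is tangent is a \emph{magnetic surface}. An invariant torus is \emph{ergodic} if each orbit on it is dense in it.

\subsection{Stable knots in null fields}
A solution is \emph{null} if $E\cdot B=0$ and $|E|=|B|$ at all times. Such solutions are of interest in topology because their field lines move without reconnecting. The basic example is the Hopfion, whose linked lines were described by Ra\~nada~\cite{Ranada}. Kedia, Bialynicki-Birula, Peralta-Salas and Irvine~\cite{KBPI} obtained all torus knots from a construction of Bateman~\cite{Bateman}, which assigns a null solution to each function $h$ holomorphic near the unit sphere $\Sph\subset\CC^2$. We recall it in Section~\ref{S.bateman} and, as in~\cite{BP}, call these solutions \emph{of Hopf type}.

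\subsection{Legendrian fields and invariant tori}
Bode~\cite{Bode1} observed that a solution of Hopf type is governed by two time-independent vector fields $E_h,B_h$ on $\Sph$. They are \emph{Legendrian}, that is, tangent to the standard contact structure formed by the complex tangent lines of the sphere. With the extension theorem of Burns and Stout~\cite{BS}, he deduced that every link type occurs among closed field lines.

Bode and Peralta-Salas~\cite{BP} went on to realize magnetic surfaces of every isotopy type. Their proof combines the Burns--Stout theorem with Rudolph's theorem on totally tangential links~\cite{Rudolph} to prescribe derivatives of $h$ along a knot. It then finds the monodromy of this periodic orbit by a long calculation, assisted by computer algebra, and makes the frequency Diophantine so that R\"ussmann's stability theorem~\cite{Russmann} applies. Our aim is a simpler proof, which needs none of these ingredients.

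\subsection{Statements of the theorems}
The results below are Theorems~1.1 and~1.2, Corollary~1.4 and Theorem~1.8 of~\cite{BP}. The last one is our main object, and the others come at little extra cost. We write $J$ for multiplication by $\I$ in $\CC^2$.

\begin{theorem}\label{T.pairs}
Let $X$ be a real-analytic Legendrian field on $\Sph$. Then $(X,JX)=(E_h,B_h)$ for some $h$ holomorphic near $\Sph$ if and only if $\Div X=\Div JX=0$.
\end{theorem}

For fields without zeros, the rotation number decides which Legendrian links are made of periodic orbits.

\begin{theorem}\label{T.links}
Periodic orbits of a non-vanishing Legendrian field on $\Sph$ have rotation number zero. Conversely, a Legendrian link whose components have rotation number zero is Legendrian isotopic to a union of periodic orbits of a non-vanishing, real-analytic, divergence-free Legendrian field.
\end{theorem}

\begin{corollary}\label{C.links}
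Label each component of a link $L\subset\RR^3$ as electric or magnetic. There are a non-vanishing null solution and a smooth family $\Psi_t$ of diffeomorphisms of $\RR^3$, isotopic to the identity, such that $\Psi_t(L)$ consists of closed field lines of the prescribed kinds at each time $t$.
\end{corollary}

In the main theorem, the last assertion is an addition to~\cite{BP}.

\begin{theorem}\label{T.tori}
Let $T\subset\RR^3$ be a smoothly embedded torus. There is a null solution of Hopf type that has, for all $t\in\RR$, a positive volume set of ergodic magnetic surfaces isotopic to $T$ in $\RR^3$. They correspond to a positive volume set of ergodic invariant tori of the divergence-free Legendrian field $B_h$ on $\Sph$. The function $h$ can be chosen to be a polynomial.
\end{theorem}

The idea is to work with the $2$-form $h\,dz_1\wedge dz_2$ instead of the vector fields. Near a Legendrian knot $\gamma$ we use the coordinates $z=e^w\gamma(s)$, in which the sphere is approximately $\re w=-(\im s)^2$. After a rescaling, this parabola becomes the kinetic energy of a particle on a line, and $h$ determines the force. We choose a cubic force, for which the twist condition follows from homogeneity.

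Besides Bateman's construction and textbook topology, the proof of Theorem~\ref{T.tori} uses two classical results: the solvability of the first Cousin problem in a ball, and Moser's twist theorem. The new step is the rescaling in Proposition~\ref{P.limit}. The general plan of finding knotted tori by KAM theory in a thin tube goes back to the work of Enciso and Peralta-Salas on vortex tubes~\cite{EP}.

\subsection{Organization of the paper}
Section~\ref{S.bateman} expresses Bateman's construction through $2$-forms, and Section~\ref{S.pairs} deduces Theorem~\ref{T.pairs}. Section~\ref{S.links} introduces the coordinates, proves an extension lemma, and applies it to periodic orbits. Theorem~\ref{T.tori} is proved in Section~\ref{S.tori}, independently of Sections~\ref{S.pairs} and~\ref{SS.links}. Two variants are given in Section~\ref{S.final}.

\section{Bateman's construction in terms of 2-forms}\label{S.bateman}

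Let $\Omega:=dz_1\wedge dz_2$, and let $\mu$ be the standard volume form of $\Sph$. The contact plane at $z$ is the complex line spanned by $v(z):=(-\bar z_2,\bar z_1)$. For a function $h:\Sph\to\CC$ we define the Legendrian fields
\[
E_h:=\bar h\,v\,,\qquad B_h:=JE_h=\I\bar h\,v\,,
\]
where the products are scalar multiplication in $\CC^2$. Then, as forms on $\Sph$,
\begin{equation}\label{eq.flux}
\iota_{E_h}\mu=\re(h\Omega)\,,\qquad \iota_{B_h}\mu=\im(h\Omega)\,.
\end{equation}
By linearity it suffices to check this for $h=1$, and by $SU(2)$-invariance only at $(1,0)$. Writing $z_j=a_j+\I b_j$, at that point we have $v=\partial_{a_2}$, $Jv=\partial_{b_2}$, $\mu=db_1\wedge da_2\wedge db_2$ and $\Omega=\I\,db_1\wedge(da_2+\I\,db_2)$, which gives~\eqref{eq.flux}. If $h$ is holomorphic near $\Sph$, then $h\Omega$ is closed, so both fields are divergence-free.

For $(x,t)\in\RR^3\times\RR$ set
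\[
\alpha:=\frac{|x|^2-t^2-1+2\I x_3}{|x|^2-(t-\I)^2}\,,\qquad
\beta:=\frac{2(x_1-\I x_2)}{|x|^2-(t-\I)^2}\,.
\]
The following two facts make up Bateman's construction of Hopf type~\cite{Bateman,KBPI,Bode1}. For each $t$, the map $\Phi_t:=(\alpha,\beta)(\cdot,t)$ is a diffeomorphism from $\RR^3$ onto $\Sph\setminus\{\infty\}$, where $\infty:=(1,0)$. For each $h$ holomorphic near $\Sph$, the field
\[
E+\I B=h(\alpha,\beta)\,\nabla\alpha\times\nabla\beta
\]
is a null solution to Maxwell's equations.

At time $t$, the contraction of $E+\I B$ with the Euclidean volume form is $\Phi_t^*(h\Omega)$. By~\eqref{eq.flux}, $\Phi_t$ therefore maps $E$ and $B$ to $E_h$ and $B_h$, up to a nowhere vanishing factor. Thus every periodic orbit or invariant torus on $\Sph$ that avoids $\infty$ gives one in $\RR^3$ for all time, and it moves by the isotopy $\Phi_t^{-1}\circ\Phi_0$.

\section{Divergence-free pairs: proof of Theorem~\ref{T.pairs}}\label{S.pairs}

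Write $X=E_h$ with $h:\Sph\to\CC$ real-analytic. By~\eqref{eq.flux}, $X$ and $JX$ are divergence-free exactly when $dh\wedge\Omega=0$ on $\Sph$. This holds if $h$ extends holomorphically.

The converse is Severi's complexification argument~\cite{Severi}. The quadric $\{z_1\zeta_1+z_2\zeta_2=1\}\subset\CC^4$ is a complexification of $\Sph=\{\zeta=\bar z\}$, so $h$ extends to a holomorphic function $\tilde h$ near $\Sph$ in the quadric, and $d\tilde h\wedge dz_1\wedge dz_2=0$ there. The forms $dz_1,dz_2$ are independent on the quadric, so $d\tilde h$ is a linear combination of them. The same is then true of the differential of $z\mapsto\tilde h(z,\bar z/|z|^2)$. This function is therefore a holomorphic extension of $h$. \qed

\section{Holomorphic functions near Legendrian links and periodic orbits}\label{S.links}

\subsection{Adapted coordinates}\label{SS.coord}
Every link in a contact $3$-manifold is isotopic to a Legendrian one~\cite[Theorem~3.3.1]{Geiges}. It is also known that this link can be made analytic~\cite{Rudolph,Bode2}. We include the short argument.

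\begin{lemma}\label{L.analytic}
Every Legendrian link in $\Sph$ can be made real-analytic by an arbitrarily small Legendrian isotopy.
\end{lemma}
\begin{proof}
The Cayley transform analytically identifies the complement of a point of $\Sph$ with $(\RR^3,\ker(dc-b\,da))$, cf.~\cite[Proposition~2.1.8]{Geiges}. Let $(a,b,c)(\theta)$ parametrize a component, so that $\oint b\,da=0$ and $a'\not\equiv0$. Approximate $a,b$ in $C^\infty$ by trigonometric polynomials $\tilde a,\tilde b$. For $\tau\in[0,1]$ put
\[
a_\tau=(1-\tau)a+\tau\tilde a\,,\quad b_\tau=(1-\tau)b+\tau\tilde b-\kappa_\tau a_\tau'\,,\quad c_\tau=c(0)+\int_0^\theta b_\tau\,da_\tau\,,
\]
where the small constant $\kappa_\tau$ is determined by $\oint b_\tau\,da_\tau=0$. These closed Legendrian curves are $C^1$-close to the original one, equal to it for $\tau=0$, and analytic for $\tau=1$.
\end{proof}

Let $L$ be a real-analytic Legendrian link. What follows is done near each component separately. Parametrize the component by arc length, $\gamma:\RR/\ell\ZZ\to\Sph$, and extend $\gamma$ holomorphically to $s=\theta+\I\sigma$ with $|\sigma|$ small. For real $s$, the Legendrian condition is $\langle\gamma',\gamma\rangle=0$ in the Hermitian product, and its derivative gives $\langle\gamma'',\gamma\rangle=-1$. Hence
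\begin{equation}\label{eq.norm}
|\gamma(\theta+\I\sigma)|^2=\big|\gamma+\I\sigma\gamma'-\tfrac12\sigma^2\gamma''\big|^2+O(\sigma^3)=1+2\sigma^2+O(\sigma^3)\,.
\end{equation}
Let $D(s):=\det(\gamma(s),\gamma'(s))$. For real $s$ we have $\gamma'=Dv$ and $|D|=1$. The substitution $z=e^w\gamma(s)$ gives
\begin{equation}\label{eq.Omega}
\Omega=e^{2w}D(s)\,dw\wedge ds\,.
\end{equation}
The map $(s,w)\mapsto z$ is thus a local biholomorphism along $\{\sigma=0,\ w=0\}$, and it is injective on this compact set. So, for small $\delta$, the pair $(s,w)$ is a system of holomorphic coordinates on a neighbourhood $N=\{|\sigma|<\delta,\ |w|<\delta\}$ of $L$. By~\eqref{eq.norm} we may assume that $|\gamma(s)|^2\geq1+\sigma^2$ for $|\sigma|\leq\delta$.

Let $\Ball$ be the closed unit ball of $\CC^2$. Since $\log|z|=\re w+\log|\gamma(s)|$, we have $\re w\leq0$ on $\Ball\cap N$, and the sphere is given in $N$ by
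\begin{equation}\label{eq.sphere}
\re w=-\log|\gamma(s)|=-\sigma^2+O(\sigma^3)\,.
\end{equation}

\subsection{An extension lemma}
The first Cousin problem is solvable in an open ball~\cite[Theorem~5.5.1]{Hormander}: if the ball is the union of two open sets $U_1,U_2$, then every holomorphic function on $U_1\cap U_2$ is the difference of a holomorphic function on $U_2$ and one on $U_1$.

The next lemma is a first order version, for curves, of the Burns--Stout theorem~\cite{BS}. Its proof borrows from the theory of peak functions (see~\cite{HS,CC}) the device of inverting a function whose real part is bounded above. We write $O(w^k)$ for $w^k$ times a function holomorphic near $L$.

\begin{lemma}\label{L.ext}
For every holomorphic function $\phi$ on $N$ there is a function $h$, holomorphic near $\Ball$, such that $h=\phi+O(w^2)$ near $L$.
\end{lemma}
\begin{proof}
Let $U$ be the open ball $|z|^2<1+\delta^2$, and let $C:=\{w=0\}\subset N$. Because $|\gamma(s)|^2\geq1+\sigma^2$, the set $C\cap U$ is closed in $U$, and $C\cap\Ball=L$. Apply Cousin's problem to $U_1=U\cap N$ and $U_2=U\setminus C$. For each $\psi$ holomorphic on $U_1\setminus C$, it gives a function $M_\psi$ holomorphic on $U\setminus C$ such that $M_\psi-\psi$ extends holomorphically to $U_1$.

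Take first $M:=M_{1/w}$. Since $\re(1/w)\leq0$ on $(\Ball\cap N)\setminus L$, the real part of $M$ is bounded above on $\Ball\setminus L$. After subtracting a constant, $M$ has no zeros on $\Ball\setminus L$. Near $L$ we have $1/M=O(w)$.

Now take $\psi:=\phi M^2$ and $h:=M_\psi/M^2$. This function is holomorphic at each point of $\Ball\setminus L$. Near $L$ it equals $\phi+(M_\psi-\psi)/M^2=\phi+O(w^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T.links} and Corollary~\ref{C.links}}\label{SS.links}
With Lemma~\ref{L.ext} at hand, we can argue as in~\cite{BP}. The rotation number of a Legendrian knot $\gamma$ is the winding number of the function $D$ defined by $\gamma'=Dv$. A non-vanishing Legendrian field has the form $uv$ with $u:\Sph\to\CC\setminus\{0\}$. As $\Sph$ is simply connected, $u$ has winding number zero along every loop. Hence periodic orbits have rotation number zero.

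Conversely, suppose that all components of $L$ have rotation number zero. By Lemma~\ref{L.analytic} we may take $L$ analytic. Then $\log D$ is single-valued on $N$, and Lemma~\ref{L.ext} gives $g$ holomorphic near $\Ball$ with $g=-\log D$ on $L$. For $h=e^g$, the field $E_h$ is non-vanishing, analytic and divergence-free, and $E_h=Dv=\gamma'$ on $L$. This proves the theorem.

For the corollary, isotope $\Phi_0(L)$ in $\Sph\setminus\{\infty\}$ to a Legendrian link. Stabilizations change the rotation number of a component by $\pm1$~\cite[Section~2.7]{Etnyre}, so we can make all these numbers zero. Proceed as above, but prescribe $g=\I\pi/2-\log D$ on the magnetic components, so that $B_h=\gamma'$ there. The claim follows from Section~\ref{S.bateman} and the isotopy extension theorem. \qed

\section{Invariant magnetic tori: proof of Theorem~\ref{T.tori}}\label{S.tori}

\subsection{Rescaling to an oscillator}\label{SS.scale}
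Let $L$ be a real-analytic Legendrian knot. Lemma~\ref{L.ext} gives functions $h_0$ and $G$, holomorphic near $\Ball$, with
\[
h_0=\frac{\I e^{-2w}}{D(s)}+O(w^2)\,,\qquad G=w+O(w^2)\,.
\]
For $\ep>0$ we define
\[
h_\ep:=h_0\exp(-\ep^{-2}G^3)\,.
\]
Let $H(p,q):=p^2+q^4/4$, and consider the solid torus $S:=\RR/\ell\ZZ\times\{H\leq4\}$ with coordinates $(\theta,p,q)$. By~\eqref{eq.sphere}, for small $\ep$ the formulas
\[
s=\theta+\I\ep p\,,\qquad w=\I\ep q-\log|\gamma(s)|
\]
define an embedding $j_\ep:S\to\Sph$ onto a thin tubular neighbourhood of $L$.

\begin{proposition}\label{P.limit}
As $\ep\to0$, the closed $2$-forms $\omega_\ep:=\ep^{-2}j_\ep^*\im(h_\ep\Omega)$ converge in $C^\infty(S)$ to
\[
\omega_0:=dp\wedge dq-dH\wedge d\theta\,.
\]
\end{proposition}
\begin{proof}
All the expansions below are Taylor expansions in $\ep$ of analytic functions of $(\ep,\theta,p,q)$, so they hold with all derivatives. By~\eqref{eq.sphere} we have $w=\I\ep q-\ep^2p^2+O(\ep^3)$. Therefore $-\ep^{-2}G^3=\I\ep q^3+O(\ep^2)$, and~\eqref{eq.Omega} gives
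\begin{align*}
h_\ep\Omega&=\big(1+\I\ep q^3+O(\ep^2)\big)\,\I\,dw\wedge ds\,,\\
\I\,dw\wedge ds&=-\ep\,dq\wedge d\theta+\I\ep^2(dp\wedge dq-2p\,dp\wedge d\theta)+O(\ep^3)\,.
\end{align*}
The imaginary part of the product is
\[
\ep^2\big(dp\wedge dq-(2p\,dp+q^3dq)\wedge d\theta\big)+O(\ep^3)=\ep^2\omega_0+O(\ep^3)\,.\qedhere
\]
\end{proof}

By~\eqref{eq.flux}, for small $\ep$ the field $B_{h_\ep}$ does not vanish on the tube, and it spans the kernel of $\omega_\ep$. The kernel of $\omega_0$ is spanned by
\[
Y_0=\partial_\theta+2p\,\partial_q-q^3\partial_p\,,
\]
which is the oscillator $\ddot q=-2q^3$ with energy $H$ and time $\theta$.

\subsection{Persistence of the tori}\label{SS.kam}
We use Moser's twist theorem~\cite{Moser}, together with the standard measure estimate~\cite{Poschel,Shang}.

\begin{theorem}[Twist theorem]\label{T.twist}
Let $\Pi_0(\varphi,I)=(\varphi+\nu(I),I)$ on the annulus $\RR/2\pi\ZZ\times[I_1,I_2]$, with $\nu$ analytic and $\nu'\neq0$. Every smooth exact area-preserving map $\Pi$ that is sufficiently $C^\infty$-close to $\Pi_0$ has a positive area set of smooth invariant circles, on each of which it is conjugate to an irrational rotation. Their $C^1$-distance to circles $I=\mathrm{const}$ tends to zero as $\Pi\to\Pi_0$.
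\end{theorem}

Let $\Pi_0$ be the time-$\ell$ map of the oscillator. The scaling $(\theta,p,q)\mapsto(\theta/\lambda,\lambda^2p,\lambda q)$ takes solutions to solutions. It multiplies the frequency by $\lambda$ and the enclosed area by $\lambda^3$. So, in action-angle variables on $\{1\leq H\leq2\}$, the map $\Pi_0$ has the form above with $\nu(I)=cI^{1/3}$ and $c\neq0$.

Now let $\omega$ be any closed $2$-form on $S$ that is sufficiently $C^\infty$-close to $\omega_0$. Its kernel is spanned by a field $Y$ close to $Y_0$, with $d\theta(Y)=1$. The time-$\ell$ map $\Pi$ of $Y$ is defined on the disk $\{\theta=0,\ H\leq3\}$ and is close to $\Pi_0$. Since $\mathcal L_Y\omega=0$, it preserves $\omega|_{\theta=0}=\rho\,dp\wedge dq$, where $\rho$ is close to $1$. Replacing $p$ by $\int_0^p\rho(p',q)\,dp'$ is a change of coordinates close to the identity that makes this area form standard. Then $\Pi$ is an area-preserving map of a disk, hence exact, and Theorem~\ref{T.twist} applies.

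Under the flow of $Y$, the invariant circles sweep out a positive volume set of invariant tori. These are ergodic because the rotations are irrational. Each of them is $C^1$-close to a torus $\{H=\mathrm{const}\}$, so it bounds a tubular neighbourhood of the core $\{p=q=0\}$.

By Proposition~\ref{P.limit}, all this holds for $\omega=\omega_\ep$ when $\ep$ is small. Fix such an $\ep$. The Taylor series of $h_\ep$ at the origin converges uniformly near $\Ball$, hence in $C^\infty(\Sph)$. So the conclusion still holds if $h_\ep$ is replaced by a Taylor polynomial $h$ of high degree. We have obtained a polynomial $h$ such that $B_h$ has a positive volume set of ergodic invariant tori, each bounding a thin tubular neighbourhood of $L$.

\subsection{The isotopy class}
It remains to choose $L$. By Alexander's theorem~\cite[Section~4.C]{Rolfsen}, the torus $\Phi_0(T)$ bounds a solid torus $V\subset\Sph$. Let $L$ be an analytic Legendrian knot isotopic to the core of $V$. Moving $L$ by an element of $SU(2)$, we arrange that $\infty\in L$ if $\infty\in V$, and $\infty\notin L$ otherwise. In the second case we take $\ep$ so small that $\infty\notin j_\ep(S)$.

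Let $T'=\partial V'$ be one of the invariant tori, where $V'$ is a tubular neighbourhood of $L$. Then $\infty\notin T'$, and $\infty\in V'$ exactly when $\infty\in V$. By isotopy extension and the uniqueness of tubular neighbourhoods, an orientation-preserving diffeomorphism of $\Sph$ takes $V$ to $V'$. It sends $\infty$ to a point on the same side of $T'$ as $\infty$. After composing with a diffeomorphism supported on that side, we may assume that it fixes $\infty$.

This gives an orientation-preserving diffeomorphism of $\RR^3$ taking $T$ to $\Phi_0^{-1}(T')$, and every such diffeomorphism is smoothly isotopic to the identity~\cite[Section~6]{Milnor}. By Section~\ref{S.bateman}, for every $t$ the tori $\Phi_t^{-1}(T')$ are ergodic magnetic surfaces, they are isotopic to $T$, and they fill a set of positive volume. Theorem~\ref{T.tori} is proved. \qed

\section{Final remarks on the choice of the Bateman function}\label{S.final}

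\subsection{Fields without zeros}
In Theorem~\ref{T.tori} one can ask for a non-vanishing field instead of a polynomial $h$. Stabilize $L$ so that its rotation number is zero, and take $h_0=e^g$ with $g=\I\pi/2-2w-\log D+O(w^2)$. Then $h_\ep$ has no zeros, and $L$ is a periodic orbit of $B_{h_\ep}$ enclosed by the invariant tori.

\subsection{Closed lines for polynomial functions}
The question of whether every link type occurs among closed field lines for a polynomial $h$ was left open in~\cite[Section~1.3]{Bode2}. It does. Define $h_0$ and $G$ as in Section~\ref{SS.scale}, now for a link, and use $h_0e^{-G}$ instead of $h_\ep$. Since $e^{-G}=1-\I\ep q+O(\ep^2)$, the proof of Proposition~\ref{P.limit} gives, near each component, the limit form with Hamiltonian $p^2-q^2/2$. Its time-$\ell$ map has a hyperbolic fixed point at the origin. By the implicit function theorem, this fixed point persists when we fix a small $\ep$ and then replace $h_0e^{-G}$ by a Taylor polynomial of high degree. The resulting periodic orbits are graphs over $\theta$ in disjoint tubes, so they form a link isotopic to $L$.

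\end{document}
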